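\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Thetabar}{\overline{\Theta}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rps}{R^{\mathrm{ps}}_{\overline\Theta}}
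\newcommand{\Rpsi}{R^{\mathrm{ps}}_{\iota(\overline\Theta)}}

\begin{document}

\title{A short proof that pseudodeformation rings are noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Pseudocharacter, deformation ring, Mazur's finiteness condition, invariant theory}

\begin{abstract}
We give a short proof of Quast's noetherianity theorem for deformation rings of $G$-valued pseudocharacters, and of its extension by Pa\v{s}k\={u}nas and Quast to all generalized reductive $G$ under Mazur's condition $\Phi_p$. An Artin--Rees lemma for invariants reduces the problem to congruences between generic matrices. Neither the reconstruction theorem nor determinant laws are needed. An example shows that the cohomological hypothesis in the last part of Quast's theorem has to be placed on the semisimplified representation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

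A semisimple representation $\Gamma \to \GL_d(k)$ over a field can be recovered from its characteristic polynomials. For a reductive group $G$ the corresponding role is played by the conjugation invariant functions on all the powers $G^m$, and V.~Lafforgue's \emph{$G$-pseudocharacters} \cite[\S 11]{Laf} axiomatize the values of these functions. As $m$ is unbounded, it is not evident that the deformations of a pseudocharacter depend on finitely many parameters.

Let $\calO$ be the ring of integers of a $p$-adic field and let $\kappa$ be its residue field. Quast attaches a universal deformation ring $\Rps$ to a continuous $\kappa$-valued $G$-pseudocharacter $\Thetabar$ of a profinite group $\Gamma$. His main result \cite[Theorem B]{Qua} gives three criteria for $\Rps$ to be noetherian. Two of them involve a representation $\iota : G \to \GL_d$ with the property
\begin{equation}\label{S}
\kappa[\GL_d^m]^{\GL_d} \to \kappa[G^m]^{G^0} \text{ is surjective for all } m \geq 1. \tag{S}
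\end{equation}
Recall that $\Gamma$ satisfies \emph{Mazur's condition $\Phi_p$} if each open subgroup has only finitely many continuous homomorphisms to $\bbF_p$. We prove the three criteria in the following form.

\begin{maintheorem}[Theorems \ref{tfg}, \ref{phip}, \ref{surj}, \ref{hone}]\label{ThmA}
Let $G$ be a generalized reductive group scheme over $\calO$, and let $\Gamma$ and $\Thetabar$ be as above.
\begin{enumerate}
\item The ring $\Rps$ is noetherian if $\Gamma$ is topologically finitely generated.
\item The ring $\Rps$ is noetherian if $\Gamma$ satisfies $\Phi_p$. For any $\Gamma$ and any $\iota$ satisfying \eqref{S}, the canonical map $\Rpsi \to \Rps$ is surjective.
\item Suppose that $\iota$ satisfies \eqref{S} and that $\Thetabar$ is the pseudocharacter of a continuous $\rhobar : \Gamma \to G(\kappa)$. Let $r$ be the semisimplification of $\iota \circ \rhobar$. If $\dim_\kappa H^1(\Gamma, \ad r) < \infty$, then $\Rps$ is noetherian.
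\end{enumerate}
\end{maintheorem}

In \cite{Qua} noetherianity in (2) is proved under \eqref{S}, and (3) is proved for $p > d$. We need neither restriction. There is one further difference. The printed statement of \cite[Theorem B(3)]{Qua} has $\iota \circ \rhobar$ in place of $r$, whereas the result of Chenevier from which it is deduced \cite[Proposition 2.35]{Che} concerns semisimple representations. Without semisimplification the statement is false, as Example \ref{counter} shows.

The first assertion of (2) is due to Pa\v{s}k\={u}nas and Quast \cite[Corollary 1.2]{PQ}. Like them, we deduce it from (1) and the next theorem, which is a form of \cite[Theorem 1.1]{PQ}. The case $G = \GL_d$ is \cite[Lemma 3.8]{Che}.

\begin{maintheorem}[Theorem \ref{prop}]\label{ThmB}
For arbitrary profinite $\Gamma$, all deformations of $\Thetabar$ factor through a single quotient of $\Gamma$ which has an open pro-$p$ subgroup.
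\end{maintheorem}

The existing proofs pass from pseudocharacters to other objects. In \cite{Qua}, parts (2) and (3) rest on a base change theorem obtained from good filtrations, on the comparison of Emerson and Morel \cite{EM} with determinant laws, and on Chenevier's finiteness theorems for the latter. For determinant laws the bound $p > d$ is removed in work of Wang-Erickson \cite[Proposition 3.2]{WE}. In \cite{PQ}, the reconstruction theorem first provides a $G$-completely reducible representation inducing $\Thetabar$. For finitely generated free profinite groups, $\Rps$ is then embedded into the framed deformation ring of this representation by means of closed orbits, normality and excellence. The general case is reduced to the free one.

Our contribution is to replace all of these steps by one observation (Lemma \ref{key}): \emph{a deformation takes the same value on two invariant functions which agree to high order along the fiber of $G^m \to \Spec \calO[G^m]^{G^0}$ over the residual point.} Agreement is measured in the full coordinate ring $\calO[G^m]$, where one can compute with matrices. If $u \in \Gamma$ is close to $1$, the generic matrix $X$ corresponding to $u$ is unipotent along the fiber, by Cayley--Hamilton. So $X^{p^n}$ tends to $1$ along the fiber, and Theorem \ref{ThmB} follows. For part (3) we use Levitzki's theorem on semigroups of nilpotent matrices in place of Cayley--Hamilton.

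For Theorem \ref{ThmB}, and for noetherianity in (1) and (2), the only deep input is Seshadri's theorem on finite generation of invariants. The assertions involving $\iota$ also use Donkin's generators for the invariants of $\GL_d$. Both theorems are already used in \cite{Qua}. We assume no result about pseudocharacters or determinant laws. Our proof of (1) is that of \cite[\S 5.2]{Qua}, with the moduli scheme of pseudocharacters left out.

\medskip
\textbf{Organization of the paper.} Section \ref{secPC} contains the definition of pseudocharacters and of their kernels. In Section \ref{secinv} we state the theorems of Seshadri and Donkin and derive the Artin--Rees lemma. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{secdef}, which ends with the counterexample.

\medskip
\textbf{Conventions.} We write $\varpi$ for a uniformizer of $\calO$ and $\kappa[\varepsilon]$ for the dual numbers. Finite rings are discrete, and cohomology of profinite groups is continuous cohomology. A \emph{generalized reductive} group scheme is a smooth affine $\calO$-group scheme $G$ with $G^0$ reductive and $G/G^0$ finite. Like every flat affine group scheme of finite type over a discrete valuation ring, it admits a closed embedding of group schemes $j : G \hookrightarrow \GL_e$ \cite[1.4.5]{BT}. We fix one; it need not satisfy \eqref{S}.

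\section{$G$-pseudocharacters}\label{secPC}

\subsection{Definition}

Let $G^0$ act on $G^m$ by simultaneous conjugation and put
$$ B_m := \calO[G^m], \qquad C_m := B_m^{G^0}. $$
An $m$-tuple $w$ of elements of the free group on $n$ letters defines \emph{word maps} $\Gamma^n \to \Gamma^m$ and $G^n \to G^m$, both denoted by $w$. The second is equivariant, so $f \circ w \in C_n$ for $f \in C_m$.

\begin{definition}
A \emph{$G$-pseudocharacter} $\Theta$ of $\Gamma$ over a commutative $\calO$-algebra $A$ is a family of $\calO$-algebra homomorphisms $\Theta_\gamma : C_m \to A$, for $m \geq 1$ and $\gamma \in \Gamma^m$, such that
\begin{equation}\label{subst}
\Theta_\gamma(f \circ w) = \Theta_{w(\gamma)}(f)
\end{equation}
for all $f$ and $\gamma$ whenever $w$ is one of the following maps:
\begin{enumerate}
\item $(g_1, \dots, g_n) \mapsto (g_{\zeta(1)}, \dots, g_{\zeta(m)})$, for a map $\zeta : \{1, \dots, m\} \to \{1, \dots, n\}$;
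\item $(g_1, \dots, g_{m+1}) \mapsto (g_1, \dots, g_{m-1}, g_m g_{m+1})$.
\end{enumerate}
If $A$ is a topological ring, $\Theta$ is \emph{continuous} if all maps $\gamma \mapsto \Theta_\gamma(f)$ are continuous.
\end{definition}

Our $\Theta_\gamma(f)$ is written $\Theta_m(f)(\gamma)$ in \cite{Qua}. The pseudocharacter of a homomorphism $\rho : \Gamma \to G(A)$ is given by $\Theta_\gamma(f) = f(\rho(\gamma_1), \dots, \rho(\gamma_m))$. A representation $\iota : G \to \GL_d$ turns $\Theta$ into the $\GL_d$-pseudocharacter $\iota(\Theta)_\gamma := \Theta_\gamma \circ \iota^*$. The next lemma is well known, see \cite[\S 3.6]{Qua}.

\begin{lemma}\label{words}
Equation \eqref{subst} holds for every word map $w$.
\end{lemma}

\begin{proof}
The class of word maps satisfying \eqref{subst} is closed under composition. Writing $g$ for a tuple, it therefore contains $\mu : (g,x,y) \mapsto (g,x,x,y) \mapsto (g,x,xy)$. It also contains the inverse $\nu : (g,x,y) \mapsto (g,x,x^{-1}y)$, as one sees by applying \eqref{subst} for $\mu$ to $f \circ \nu$ and $\nu(\gamma)$. Hence it contains $g \mapsto (g, g_i^{-1} g_k)$ for all $i$ and $k$. By iterating this operation we can append any finite list of words to $g$. A map of type (1) then discards the unwanted entries.
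\end{proof}

From now on we use \eqref{subst} for all word maps.

\subsection{Kernels}\label{secker}

Let $\Theta$ be continuous with values in a discrete ring. Define $\ker \Theta$ as the set of $\delta \in \Gamma$ such that $\Theta_{(\gamma,\delta)} = \Theta_{(\gamma,1)}$ for all tuples $\gamma$. This set is closed. For $\delta \in \ker\Theta$, equation \eqref{subst} gives $\Theta_{w(\gamma,\delta)} = \Theta_{w(\gamma,1)}$ for all $w$ and $\gamma$. In particular
$$ \Theta_{(\gamma, h\delta^{-1})} = \Theta_{(\gamma,h)}, \qquad \Theta_{(\gamma, h\delta h^{-1})} = \Theta_{(\gamma,1)} \qquad (h \in \Gamma), $$
and $\Theta_\gamma$ is unchanged when an entry of $\gamma$ is multiplied by $\delta$. Thus $\ker\Theta$ is a closed normal subgroup, and $\Theta$ descends to a continuous pseudocharacter of $\Gamma/K$ for every closed normal subgroup $K$ of $\Gamma$ contained in $\ker\Theta$.

\section{Invariant theory}\label{secinv}

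\subsection{Reductive group schemes}

\begin{theorem}[{Seshadri \cite[Theorem 2]{Ses}}]\label{seshadri}
Let a reductive $\calO$-group scheme $H$ act linearly on an affine space over $\calO$, and let $\Spec B$ be an $H$-stable closed subscheme. Then $B^H$ is a finitely generated $\calO$-algebra. If $M$ is a finitely generated $B$-module with a compatible $H$-action, then $M^H$ is a finitely generated $B^H$-module.
\end{theorem}

The map $g \mapsto (j(g), \det j(g)^{-1})$ is a $G^0$-equivariant closed immersion of $G$ into $M_e \times \mathbb A^1$. So the theorem applies to $G^0$ acting on $B_m$, and on $B_m[y_1, \dots, y_s]$ with invariant variables $y_i$. The following consequence is the usual Rees algebra argument behind the theorem on formal functions; see \cite{AHL} for that theorem on quotient stacks.

\begin{lemma}\label{AR}
For every ideal $\fraka \subseteq C_m$ there is $c \geq 0$ such that $\fraka^{n} B_m \cap C_m \subseteq \fraka^{n-c}$ for all $n \geq c$.
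\end{lemma}

\begin{proof}
Write $\fraka = (a_1, \dots, a_s)$. Let $y_i$ act on $M := \bigoplus_{n \geq 0} \fraka^n B_m$ as multiplication by $a_i$, raising the degree by one. Then $M$ is a cyclic $B_m[y_1, \dots, y_s]$-module with a compatible $G^0$-action. By Theorem \ref{seshadri}, the module $M^{G^0} = \bigoplus_n (\fraka^n B_m \cap C_m)$ is generated over $C_m[y_1, \dots, y_s]$ by homogeneous elements of degree at most some $c$. Its part of degree $n \geq c$ is then contained in $\fraka^{n-c}$.
\end{proof}

\subsection{$\GL_d$}

Let $X_1, \dots, X_m$ be the generic matrices on $\GL_d^m$.

\begin{theorem}[{Donkin \cite{Don}}]\label{donkin}
For $k \in \{\calO, \kappa\}$, the $k$-algebra $k[\GL_d^m]^{\GL_d}$ is generated by the coefficients of the polynomials $\det(t - w(X_1, \dots, X_m))$, where $w$ runs through the free group on $m$ letters.
\end{theorem}

The theorem is usually stated for $M_d^m$ and monomials in the $X_i$, over $\bbZ$ and over algebraically closed fields; see also \cite[Theorem 1.10]{DP}. Our form follows by flat base change and by inverting the invariants $\det X_i$.

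For a $\GL_d$-pseudocharacter $\Theta$ over $A$ and $\gamma \in \Gamma$ put
$$ \chi_\Theta(\gamma) := \Theta_\gamma(\det(t - X_1)) \in A[t], $$
where $\Theta_\gamma$ is applied to each coefficient. By Theorem \ref{donkin} and \eqref{subst}, every value $\Theta_\gamma(f)$ with $\gamma \in \Gamma^m$ is a polynomial in the coefficients of finitely many $\chi_\Theta(w(\gamma))$. This polynomial has coefficients in $\calO$ and depends only on $f$. In particular $\chi_\Theta$ determines $\Theta$, and a normal subgroup on whose cosets $\chi_\Theta$ is constant lies in $\ker \Theta$.

\section{Deformations of $G$-pseudocharacters}\label{secdef}

\subsection{The universal deformation ring}

For an artinian local $\calO$-algebra $A$ with residue field $\kappa$, let $\Def_{\Thetabar}(A)$ be the set of continuous $G$-pseudocharacters over $A$ which reduce to $\Thetabar$. We call them \emph{deformations} of $\Thetabar$.

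Take the product of the finite rings $A$ over all isomorphism classes of deformations $(A, \Theta)$. Let $\Rps$ be its closed $\calO$-subalgebra generated by the elements $(\Theta_\gamma(f))_{(A,\Theta)}$. All coordinates of an element of $\Rps$ have the same residue in $\kappa$, so $\Rps$ is a profinite local ring with residue field $\kappa$. The generators form a continuous pseudocharacter over $\Rps$. Every deformation is its image under a projection, and under no other continuous homomorphism. Hence $\Rps$ pro-represents $\Def_{\Thetabar}$, and it is the ring considered in \cite{Qua}.

For a profinite local $\calO$-algebra $R$ with residue field $\kappa$, let $T(R)$ be the set of continuous $\calO$-algebra homomorphisms $R \to \kappa[\varepsilon]$. Thus $T(\Rps) = \Def_{\Thetabar}(\kappa[\varepsilon])$. We recall a standard criterion.

\begin{lemma}\label{tangent}
A continuous homomorphism $R' \to R$ of such algebras is surjective if $T(R) \to T(R')$ is injective. The ring $R$ is noetherian if and only if $T(R)$ is finite.
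\end{lemma}

\begin{proof}
Let $A$ be the quotient of $R$ by a proper open ideal and let $A'$ be the image of $R'$ in $A$. Then $T(A) \to T(A')$ is injective. Dually, $\frakm_{A'}$ surjects onto $\frakm_A/(\frakm_A^2, \varpi)$, so $A' = A$. Thus the image of $R'$ in $R$ is dense. Being compact, it is all of $R$.

If $T(R)$ is finite, its elements are distinguished by their values on finitely many elements of $\frakm_R$. These define a map $\calO[[x_1, \dots, x_n]] \to R$, which is surjective by the first part. Conversely, an element of $T(R)$ is determined by its values on generators of $\frakm_R$.
\end{proof}

For $\gamma \in \Gamma^m$ we define the ideal
$$ I_\gamma := \ker(\Thetabar_\gamma : C_m \to \kappa) \cdot B_m $$
of $B_m$. It contains $p$. Parts (2) and (3) of Theorem \ref{ThmA} rest on the following lemma.

\begin{lemma}\label{key}
Let $\Theta \in \Def_{\Thetabar}(A)$ and $\gamma \in \Gamma^m$. There is $N \geq 1$ such that $\Theta_\gamma(f) = \Theta_\gamma(f')$ for all $f, f' \in C_m$ with $f \equiv f' \pmod{I_\gamma^N}$.
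\end{lemma}

\begin{proof}
The map $\Theta_\gamma$ sends $\fraka := \ker \Thetabar_\gamma$ into the nilpotent ideal $\frakm_A$, so it kills a power of $\fraka$. By Lemma \ref{AR} this power contains $I_\gamma^N \cap C_m$ for large $N$.
\end{proof}

\subsection{Noetherianity for topologically finitely generated groups}

Call a tuple $\sigma \in \Gamma^n$ \emph{separating} if the map $\Theta \mapsto \Theta_\sigma$ is injective on $\Def_{\Thetabar}(\kappa[\varepsilon])$.

\begin{theorem}\label{tfg}
If a separating tuple exists, then $\Rps$ is noetherian. This is the case if $\Gamma$ is topologically finitely generated.
\end{theorem}

\begin{proof}
By Theorem \ref{seshadri} there are only finitely many $\calO$-algebra homomorphisms from $C_n$ to the finite ring $\kappa[\varepsilon]$. So Lemma \ref{tangent} gives the first claim. By \eqref{subst}, $\Theta_\sigma$ determines $\Theta_{w(\sigma)}$ for every $w$. If $\sigma$ generates $\Gamma$ topologically, the tuples $w(\sigma)$ are dense in each $\Gamma^m$, and $\sigma$ is separating by continuity.
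\end{proof}

\subsection{Noetherianity under $\Phi_p$}

The function $\chi_{j(\Thetabar)} : \Gamma \to \kappa[t]$ is locally constant. Its value at $1$ is $(t-1)^e$, by \eqref{subst} for the trivial word. So there is an open subgroup $U \subseteq \Gamma$ on which it equals $(t-1)^e$. Fix any such $U$.

\begin{theorem}\label{prop}
Let $K$ be the intersection of the kernels of all deformations of $\Thetabar$. Then the image of $U$ in $\Gamma/K$ is a pro-$p$ group.
\end{theorem}

\begin{proof}
Let $u \in U$, let $\Theta$ be a deformation and let $\gamma \in \Gamma^m$. We claim that
\begin{equation}\label{limit}
\Theta_{(\gamma, u^{p^n})} = \Theta_{(\gamma, 1)} \quad \text{for all large } n.
\end{equation}
Put $B := B_{m+1}$ and $I := I_{(\gamma,u)}$, and let $N$ be given by Lemma \ref{key} for the tuple $(\gamma,u)$. Let $(g,x) \in G^m(B) \times G(B)$ be the universal point and let $X := j(x) \in \GL_e(B)$.

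The coefficients of $\det(t - X) - (t-1)^e$ are invariants killed by $\Thetabar_{(\gamma,u)}$, so they lie in $I$. By Cayley--Hamilton, $(X-1)^e \equiv 0 \pmod I$. As $p \in I$, we get
$$ X^{p^e} - 1 \equiv (X-1)^{p^e} \equiv 0 \pmod I. $$
If a matrix is congruent to $1$ modulo $I^k$ with $k \geq 1$, its $p$-th power is congruent to $1$ modulo $I^{k+1}$ by the binomial formula. Hence $X^{p^n} \equiv 1 \pmod{I^N}$ for $n \geq e + N$. Since $j$ is a closed immersion, this means $x^{p^n} = 1$ in $G(B/I^N)$. Therefore
$$ f(g, x^{p^n}) \equiv f(g,1) \pmod{I^N} \quad \text{for all } f \in C_{m+1}. $$
Both sides lie in $C_{m+1}$. Applying $\Theta_{(\gamma,u)}$ and using Lemma \ref{key} and \eqref{subst}, we obtain \eqref{limit}.

Now let $v$ be a cluster point of the sequence $(u^{p^n})_n$ in the compact group $\Gamma$. By \eqref{limit} and continuity, $\Theta_{(\gamma,v)}(f) = \Theta_{(\gamma,1)}(f)$ for all $\Theta$, $\gamma$ and $f$. So $v \in K$. An open normal subgroup $W \supseteq K$ of $\Gamma$ is then a neighborhood of $v$, and contains some $u^{p^n}$. As $u \in U$ was arbitrary, the image of $U$ in $\Gamma/W$ is a $p$-group for each such $W$.
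\end{proof}

\begin{theorem}\label{phip}
If $\Gamma$ satisfies $\Phi_p$, then $\Rps$ is noetherian.
\end{theorem}

\begin{proof}
By \S\ref{secker}, replacing $\Gamma$ by $\Gamma/K$ does not change $\Def_{\Thetabar}$. The image of $U$ in $\Gamma/K$ is a pro-$p$ group with finitely many continuous homomorphisms to $\bbF_p$. By the Burnside basis theorem it is topologically finitely generated. It has finite index, so $\Gamma/K$ is topologically finitely generated too, and Theorem \ref{tfg} applies.
\end{proof}

\subsection{Comparison with $\GL_d$}

\begin{theorem}\label{surj}
If $\iota : G \to \GL_d$ satisfies \eqref{S}, then the map $\Rpsi \to \Rps$ induced by $\Theta \mapsto \iota(\Theta)$ is surjective.
\end{theorem}

\begin{proof}
Let $f \in C_m$. By \eqref{S} its reduction modulo $\varpi$ comes from an element of $\kappa[\GL_d^m]^{\GL_d}$. By Theorem \ref{donkin} that element lifts to some $h \in \calO[\GL_d^m]^{\GL_d}$. Thus $f = \iota^* h + \varpi f'$ with $f' \in B_m$, and $f'$ is invariant because $G^0 \times G^m$ is flat over $\calO$. For $\Theta \in \Def_{\Thetabar}(\kappa[\varepsilon])$ we get $\Theta_\gamma(f) = \iota(\Theta)_\gamma(h)$. So $\iota(\Theta)$ determines $\Theta$, and Lemma \ref{tangent} applies.
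\end{proof}

\subsection{Noetherianity for finite $H^1$}

As in \cite{Che} and \cite{WE}, the idea is that a first order deformation does not see a high power of the kernel of the residual representation on the group algebra. We first recall the familiar way in which cocycles control generators modulo such powers.

\begin{lemma}\label{gen}
Let $\Gamma$ be finite, let $r : \Gamma \to \GL_d(\kappa)$ be semisimple and let $J$ be the kernel of $r : \calO[\Gamma] \to M_d(\kappa)$. Let $\Sigma \subseteq \Gamma$ be a subgroup such that $r(\Sigma) = r(\Gamma)$ and no nonzero $1$-cocycle $\Gamma \to \ad r$ vanishes on $\Sigma$. Then $\calO[\Gamma] = \calO[\Sigma] + J^n$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
We have $\calO[\Gamma] = \calO[\Sigma] + J$. Put $J' := J \cap \calO[\Sigma]$. Then $J' + J^2$ is a two-sided ideal, and $Q := J/(J' + J^2)$ is a bimodule over $S := \calO[\Gamma]/J$. The rule $\partial(a + z) := [z]$, for $a \in \calO[\Sigma]$ and $z \in J$, defines a surjective $\calO$-linear derivation $\partial : \calO[\Gamma] \to Q$ which vanishes on $\Sigma$.

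The algebra $S$ is semisimple and $\kappa$ is perfect, so $S \otimes_\kappa S^{\mathrm{op}}$ is semisimple. It acts faithfully on $M_d(\kappa)$, being a subalgebra of $M_d(\kappa) \otimes_\kappa M_d(\kappa)^{\mathrm{op}} = \End_\kappa(M_d(\kappa))$. If $Q \neq 0$, there is therefore a nonzero bimodule map $\varphi : Q \to M_d(\kappa)$. Then $\gamma \mapsto \varphi(\partial \gamma)\, r(\gamma)^{-1}$ is a nonzero cocycle vanishing on $\Sigma$, a contradiction. So $J = J' + J^2$, and by induction $J = J' + J^n$ for all $n$.
\end{proof}

We also use Levitzki's theorem \cite[Theorem 2.1.7]{RR}: a multiplicatively closed set of nilpotent $d \times d$ matrices over a field is simultaneously triangularizable. In particular, any product of $d$ of its elements is zero.

\begin{theorem}\label{hone}
Suppose that $\iota$ satisfies \eqref{S} and that $\iota(\Thetabar)$ is the pseudocharacter of a continuous semisimple representation $r : \Gamma \to \GL_d(\kappa)$ with $\dim_\kappa H^1(\Gamma, \ad r) < \infty$. Then $\Rps$ is noetherian.
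\end{theorem}

Semisimplification preserves characteristic polynomials, and hence $\GL_d$-pseudocharacters. So this theorem contains Theorem \ref{ThmA}(3).

\begin{proof}
By Theorem \ref{surj} we may assume that $G = \GL_d$ and $\iota$ is the identity. There are only finitely many continuous cocycles $\Gamma \to \ad r$. Choose a tuple $\sigma \in \Gamma^n$ such that the $r(\sigma_i)$ exhaust $r(\Gamma)$ and every nonzero continuous cocycle is nonzero at some $\sigma_i$. By Theorem \ref{tfg} it suffices to show that $\sigma$ is separating.

Let $\Theta, \Theta' \in \Def_{\Thetabar}(\kappa[\varepsilon])$ satisfy $\Theta_\sigma = \Theta'_\sigma$. We must show $\chi_\Theta = \chi_{\Theta'}$. The locally constant functions $r$, $\chi_\Theta$ and $\chi_{\Theta'}$ factor through a common finite quotient of $\Gamma$. Then so do $\Theta$ and $\Theta'$, and we may assume that $\Gamma$ is finite. The subgroup $\Sigma$ generated by the $\sigma_i$ satisfies the hypotheses of Lemma \ref{gen}.

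Let $\tau \in \Gamma^m$ list each element of $\Gamma$ once, and index the generic matrices on $\GL_d^m$ accordingly as $X_\gamma$. Let $P$ be the free associative $\calO$-algebra on symbols $x_\gamma$, $\gamma \in \Gamma$. Consider the homomorphisms
$$ \pi : P \to \calO[\Gamma], \quad x_\gamma \mapsto \gamma, \qquad\qquad X : P \to M_d(B_m), \quad x_\gamma \mapsto X_\gamma. $$
For $a \in P$ put $D(a) := \det(t - X(a)) \in C_m[t]$. If $a = \sum_{i=1}^k \lambda_i w_i$ with $\lambda_i \in \calO$ and monomials $w_i$, then \eqref{subst} gives
\begin{equation}\label{linear}
\Theta_\tau(D(a)) = \Theta_{(\pi(w_1), \dots, \pi(w_k))}\Bigl(\det\bigl(t - \textstyle\sum_i \lambda_i Y_i\bigr)\Bigr),
\end{equation}
where the $Y_i$ are the generic matrices on $\GL_d^k$. The right side does not change if each $w_i$ is replaced by $x_{\pi(w_i)}$. This replacement turns $a$ into the unique linear combination of the $x_\gamma$ with image $\pi(a)$. Hence $\Theta_\tau(D(a))$ depends only on $\pi(a)$, and likewise for $\Theta'$.

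Let $J$ be as in Lemma \ref{gen} and put $\tilde J := \pi^{-1}(J)$. For $z \in \tilde J$ we have $\Thetabar_\tau(D(z)) = \det(t - r(\pi(z))) = t^d$, so $D(z) \equiv t^d \pmod{I_\tau}$. For each prime $\frakp \supseteq I_\tau$ of $B_m$, the set $X(\tilde J)$ therefore reduces to a multiplicatively closed set of nilpotent matrices over the domain $B_m/\frakp$. By Levitzki's theorem the matrices in $X(\tilde J^d)$ have entries in every such $\frakp$, that is, in the radical of $I_\tau$. Choose $N$ as in Lemma \ref{key} for the tuple $\tau$ and for both $\Theta$ and $\Theta'$. As $B_m$ is noetherian, there is $s$ with $X(\tilde J^s) \subseteq M_d(I_\tau^N)$.

Now let $\gamma \in \Gamma$. By Lemma \ref{gen} we can write $\gamma = \pi(a + z)$, where $z \in \tilde J^s$ and $a$ is a linear combination of the $x_\delta$ with $\delta \in \Sigma$. Then $D(a+z) \equiv D(a) \pmod{I_\tau^N}$, so
$$ \chi_\Theta(\gamma) = \Theta_\tau(D(x_\gamma)) = \Theta_\tau(D(a+z)) = \Theta_\tau(D(a)), $$
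and the same holds for $\Theta'$. By \eqref{linear} and \eqref{subst} the last term is determined by $\Theta_\sigma$. Hence $\chi_\Theta(\gamma) = \chi_{\Theta'}(\gamma)$.
\end{proof}

This completes the proof of Theorem \ref{ThmA}. It remains to show that $r$ cannot be replaced by $\iota \circ \rhobar$ in part (3), even if $p > d$.

\begin{example}\label{counter}
Let $p \geq 5$, $\calO = \bbZ_p$ and $G = \GL_3$, and let $\iota$ be the identity. Let $H \subseteq \GL_3(\bbF_p)$ be the group of upper triangular matrices with diagonal $(1, \pm 1, 1)$, and let $\eta : H \to \{\pm 1\}$ be the middle entry. Let $H$ act on the profinite group $M := \prod_{i \geq 1} \bbF_p$ through $\eta$. Put $\Gamma := M \rtimes H$. Let $\rhobar : \Gamma \to H$ be the projection and let $\Thetabar$ be its pseudocharacter.

We first show that $H^1(\Gamma, \ad\rhobar)$ is finite. A value $Y$ of an $H$-equivariant homomorphism $M \to \ad\rhobar$ satisfies $hYh^{-1} = \eta(h)Y$ for all $h \in H$. So $Y$ commutes with the matrix units $E_{12}$ and $E_{23}$, and is thus a linear combination of $1$ and $E_{13}$. Then $Y$ commutes with $\operatorname{diag}(1,-1,1)$, which forces $Y = -Y$ and so $Y = 0$. By inflation--restriction, $H^1(\Gamma, \ad\rhobar) = H^1(H, \ad\rhobar)$, which is finite.

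Next let $A := \bbF_p[s]/(s^3)$, which contains $\bbF_p[\varepsilon]$ via $\varepsilon = s^2$. For $i \geq 1$ define a character $\psi_i : M \to A^\times$ by $\psi_i(v) := 1 + v_i s + \tfrac12 v_i^2 s^2$. Let $\rho_i : \Gamma \to \GL_3(A)$ be the inflation to $\Gamma$ of $1 \oplus \operatorname{Ind}_M^{M \rtimes \{\pm 1\}} \psi_i$. Then
$$ \det(t - \rho_i(v,h)) = \begin{cases} (t-1)\bigl(t^2 - (2 + v_i^2 \varepsilon)t + 1\bigr) & \text{if } \eta(h) = 1, \\ (t-1)(t^2 - 1) & \text{if } \eta(h) = -1. \end{cases} $$
These polynomials have coefficients in $\bbF_p[\varepsilon]$ and reduce to the characteristic polynomials of $\rhobar$. By Theorem \ref{donkin}, the pseudocharacters of the $\rho_i$ lie in $\Def_{\Thetabar}(\bbF_p[\varepsilon])$. They are pairwise distinct, so $\Rps$ is not noetherian by Lemma \ref{tangent}.
\end{example}

\end{document}
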